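\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm,times,fullpage,tikz}
\usepackage{hyperref}

\def\pf{\noindent \emph{Proof.}\ }
\def\qed{{\quad\rule{1mm}{3mm}\,}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\cost{{\rm cost}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lmm}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}\newtheorem{Rem}{Remark}

\begin{document}

\title{On the Growth Constant of the Number of Star-Free Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of regular languages over $k\geq 2$ letters whose minimal automaton has $n$ states is known to be $n!^{k-1}$ times an exponential factor. The same holds for finite languages, with a smaller base. In this paper, we determine the base for the star-free languages, which lie between these two classes. More precisely, we prove that their number is
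\[
n!^{k-1}\left(\gamma_k(\sqrt{k})+o(1)\right)^n,
\]
where $\gamma_k(\sqrt{k})$ is given by an entropy minimization problem. For every $k$, this constant lies strictly between the two known ones. We also solve the corresponding problem for languages which do not count modulo a given prime $p$, where $k^{1-1/p}$ takes the place of $\sqrt{k}$. The proof shows that, up to subexponential factors, the absence of counters can be replaced by a linear inequality between the weight of a state and the weights of its successors.
\end{abstract}

\section{Introduction}

The usual measure for the size of a regular language is the number of states of its minimal automaton. The question of how many languages there are of a given size goes back to the early days of automata theory; see Domaratzki et al.~\cite{DoKiSh} for its history. The answer is well understood for the class of all regular languages, by work of Korshunov~\cite{Ko}, Bassino and Nicaud~\cite{BaNi}, and Bassino et al.~\cite{BaDaSp}. Much is also known for finite languages; see Liskovets~\cite{Li}, Elvey Price et al.~\cite{EPFaWa}, and Ghosh Dastidar and Wallner~\cite{GhWa}.

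Between these two classes lie the {\it star-free languages}, which are built from finite languages by Boolean operations and concatenation. By theorems of Sch\"utzenberger~\cite{Sc} and McNaughton and Papert~\cite{McPa}, they are the languages definable in first-order logic, and they have a simple description in terms of automata which we recall now.

Throughout, $k\geq 2$ is fixed, $\Sigma=\{1,\ldots,k\}$ and $[n]=\{1,\ldots,n\}$. A (complete, deterministic) automaton with $n$ states consists of
\begin{itemize}
\item[(i)] a {\it transition structure}, i.e., a map $(x,a)\mapsto x\cdot a$ from $[n]\times\Sigma$ to $[n]$, which we extend to words and view as a digraph with edges labeled by $\Sigma$;
\item[(ii)] an initial state and a set of final states.
\end{itemize}
The {\it size} of a regular language is the number of states of its minimal automaton.

\begin{Def}
Let $p$ be a prime. A $p$-counter consists of a word $u$ and $p$ distinct states which are permuted cyclically by $u$.
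\end{Def}

A regular language is star-free if and only if its minimal automaton has no $p$-counter for any $p$; see Figure~\ref{fig} for two examples. We write ${\rm SF}_n$ for the number of star-free languages over $\Sigma$ of size $n$.

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[>=stealth,line width=0.8pt,st/.style={draw,circle,minimum size=14pt}]
\node at (-1.6,0) {(a)};
\node[st,double] (a) at (0,0) {};
\node[st] (b) at (2,0) {};
\draw[->] (-0.8,0) -- (a);
\path[->] (a) edge[bend left] node[above] {$1$} (b)
 (b) edge[bend left] node[below] {$1$} (a)
 (a) edge[loop below] node {$2$} (a)
 (b) edge[loop below] node {$2$} (b);
\node at (4.6,0) {(b)};
\node[st,double] (c) at (6.2,0) {};
\node[st] (d) at (8.6,0) {};
\node[st] (e) at (7.4,-1.5) {};
\draw[->] (5.4,0) -- (c);
\path[->] (c) edge[bend left=20] node[above] {$1$} (d)
 (d) edge[bend left=20] node[below] {$2$} (c)
 (c) edge node[below left] {$2$} (e)
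 (d) edge node[right] {$\ 1$} (e)
 (e) edge[loop right] node {$1,2$} (e);
\end{tikzpicture}
\end{center}
\caption{(a) The words with an even number of $1$'s; the letter $1$ gives a $2$-counter. (b) The star-free language $(12)^*$; its automaton has cycles but no counter.}\label{fig}
\end{figure}

To describe what is known about this sequence, set
\begin{equation}\label{def-phi}
\varphi(r)=r-r\log r+\sup_{\lambda>0}\left(r\log\lambda-\log(e^{\lambda}-1)\right),\qquad (r\geq 1),
\end{equation}
and $\varphi(r)=\infty$ for $r<1$. A random map from $rn$ points to $n$ points is onto with probability $e^{-\varphi(r)n+o(n)}$; see Good~\cite{Go}. By \cite{BaDaSp,BaNi,Ko}, there are $n!^{k-1}(\rho_k+o(1))^n$ regular languages of size $n$, where $\rho_k=2e^{k-\varphi(k)}$. For finite languages, the corresponding base is $8$ if $k=2$ \cite{EPFaWa}, and by \cite{GhWa} it is at most $2k^k/(k-1)^{k-1}$ for every $k$. Thus, for two letters,
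\[
n!\,(8+o(1))^n\leq{\rm SF}_n\leq n!\,(12.353\cdots+o(1))^n.
\]
We know of no published result which improves either base or shows that a base exists. Looking at one letter at a time does not help, since $(n+1)^{n-1}$ of the $n^n$ maps on $[n]$ have no cycle of length at least two; see Brzozowski and Li~\cite{BrLi}. The same obstacle was met by Bassino et al.~\cite{BaMaNiVeWe} for the related notion of pure subgroups of free groups.

Our aim is to close this exponential gap. The answer is expressed by the following minimization problem, in which $D(\cdot\Vert\cdot)$ denotes relative entropy.

\begin{Def}\label{def-cost}
Let $X=(X_0,X_1,\ldots,X_k)$ be a random vector with finitely many values. Let $\nu$ be the law of $X_0$, let $\pi$ be the law of $(X_1,\ldots,X_k)$, and let $\eta(x)=\sum_{a=1}^k\P(X_a=x)$. We set
\[
\cost(X)=D(\pi\Vert\nu^{\otimes k})+\sum_{x:\,\nu(x)>0}\nu(x)\,\varphi\left(\frac{\eta(x)}{\nu(x)}\right).
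\]
We call $X$ $(\theta,\epsilon)$-admissible if its entries are non-negative reals, $\P(X_0=0)\leq\epsilon$, and
\[
\E(X_1+\cdots+X_k\mid X_0=x)\leq(\theta+\epsilon)x\qquad\text{for all values $x>0$ of $X_0$.}
\]
Finally, with $I_k(\theta,\epsilon)$ the infimum of $\cost(X)$ over all such $X$, we define
\[
I_k(\theta)=\lim_{\epsilon\downarrow 0}I_k(\theta,\epsilon)\qquad\text{and}\qquad\gamma_k(\theta)=2e^{k-I_k(\theta)}.
\]
\end{Def}

The limit exists by monotonicity. Our main result covers star-free languages and, more generally, every class obtained by forbidding counters for some set of primes.

\begin{thm}\label{main}
Let $\Pi$ be a set of primes with smallest element $p$. The number of languages over $\Sigma$ of size $n$ whose minimal automaton has no $p'$-counter for any $p'\in\Pi$ is
\[
n!^{k-1}\left(\gamma_k(k^{1-1/p})+o(1)\right)^n.
\]
In particular, ${\rm SF}_n=n!^{k-1}(\gamma_k(\sqrt{k})+o(1))^n$.
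\end{thm}

We have no closed form for these constants, but Definition~\ref{def-cost} yields explicit bounds.

\begin{cor}\label{cor-bounds}
For $1<\theta<k$,
\[
\frac{2k^k}{(k-1)^{k-1}}<\gamma_k(\theta)\leq\frac{k}{\theta}\,e^{1-k/\theta}\rho_k<\rho_k.
\]
Hence, for every $k\geq 2$, finite languages are exponentially rare among star-free languages, and star-free languages are exponentially rare among regular languages. Moreover, $8.3<\gamma_2(\sqrt{2})<11.6$.
\end{cor}

Our proof also applies to first-order logic extended by quantifiers which count positions modulo $q$, as studied by Straubing et al.~\cite{StThTh}.

\begin{cor}\label{cor-logic}
Let $q$ be a positive integer not divisible by $30$, and let $p\in\{2,3,5\}$ be the smallest prime not dividing $q$. The number of languages of size $n$ which are definable in first-order logic with order and quantifiers modulo $q$ is $n!^{k-1}(\gamma_k(k^{1-1/p})+o(1))^n$.
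\end{cor}

\begin{Rem}
The value $\theta=k^{1-1/p}$ has a simple heuristic explanation. Suppose that about $\lambda^{\ell}$ walks of length $\ell$ start at a state and stay in its strong component. If the labels are random, then $p$ such walks read the same word with probability $k^{-(p-1)\ell}$. So, $p$ states can travel together for a long time if $\lambda^p>k^{p-1}$, and this should produce a $p$-counter.
\end{Rem}

Here is an outline of the proof. From now on, $p$ is a fixed prime and $\theta=k^{1-1/p}$. Let ${\rm CF}_n$ be the number of languages of size $n$ whose minimal automaton has no $p$-counter. Let ${\rm FF}_n$ be the number of those whose minimal automaton has a sink such that every non-empty word fixes fewer than $p$ other states. An automaton of the second kind has no $p'$-counter with $p'\geq p$. Hence, the number in Theorem~\ref{main} lies between ${\rm FF}_n$ and ${\rm CF}_n$.

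The main difficulty is the upper bound. The automata which we count are already exponentially rare, so the heuristic has to be justified outside an event of {\it superexponentially} small probability. This is done in Section~\ref{sec-key}. The statement is in the spirit of the extremal theorems for sparse random structures of Conlon and Gowers~\cite{CoGo} and Schacht~\cite{Sch}, but we prove it directly. In Section~\ref{sec-upper}, we turn it into a weight function on the states and count automata according to the distribution of their weights. In Section~\ref{sec-lower}, we construct sufficiently many minimal automata from any admissible vector. The corollaries are proved in Section~\ref{sec-cor}, and Section~\ref{sec-con} lists some remaining questions.

\section{Labeled Digraphs without Power Cycles}\label{sec-key}

In this section, a {\it graph} is any subset $B$ of ${\mathcal E}=[n]\times\Sigma\times[n]$, where $(x,a,y)$ is an edge with tail $x$, label $a$ and head $y$. Walks and paths are directed. Undirected cycles include loops and cycles of length two.

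Let $L=\lfloor\log^2n\rfloor$. A {\it power cycle} is a directed cycle without repeated vertices, of length at most $L$, whose label is of the form $u^p$. A graph is {\it free} if it contains no power cycle. A transition structure without $p$-counter is free.

Given $\theta_1>\theta$ and $T\geq 1$, let $\Phi(B)$ be the least size of a set $S\subseteq[n]$ such that every vertex is the start of at most $\theta_1^T$ walks of length $T$ which avoid $S$. Adding an edge to $B$ increases $\Phi$ by $0$ or $1$.

\begin{pro}\label{key}
For all $\theta_1>\theta$, $\epsilon>0$ and $C>0$, there is a $\delta>0$ such that, for $T=\lfloor\delta\log n\rfloor$ and $n$ large, at most $e^{-Cn}n^{kn}$ transition structures are free and satisfy $\Phi>2\epsilon n$.
\end{pro}

For the proof, set $\beta=(C+k+1)/\epsilon$ and consider the probability measure
\[
\mu(B)=Z^{-1}n^{-\vert B\vert}e^{\beta\Phi(B)}
\]
on free graphs, where $Z$ is the normalizing constant. For every set $F$ of edges disjoint from $B$,
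\begin{equation}\label{dom}
\mu(B\cup F)\leq(e^{\beta}/n)^{\vert F\vert}\mu(B).
\end{equation}
In particular, $r$ given edges are all present with probability at most $(e^{\beta}/n)^r$. We can therefore fix $D\geq 2$ such that, with probability at least $0.95$, at most $\epsilon n/4$ vertices have total degree larger than $D$. We then fix $\delta$ such that
\begin{equation}\label{delta}
(2ke^{\beta}D)^{2T}\leq n^{1/10}.
\end{equation}
The expected number of undirected cycles of length at most $2T$ is then ${\mathcal O}(n^{1/10})$.

Call $B$ {\it rich} if it has a subgraph $G$ with all degrees at most $D$, without undirected cycles of length at most $2T$, and with $\Phi(G)>2\epsilon n/3$. Deleting the vertices of large degree and one vertex from each short cycle shows that, for $n$ large,
\begin{equation}\label{rich}
\mu(\Phi>\epsilon n)\leq\mu(B\text{ is rich})+0.1.
\end{equation}
We will show that rich graphs are unlikely. For the rest of the section, $n$ is large, and all constants and error terms are uniform in $B$.

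For a rich $B$, fix such a subgraph $G$. Every walk of length at most $T$ in $G$ is a path and is determined by its endpoints. A {\it segment} $s$ is a path in $G$ of length less than $T$, together with one additional letter. The {\it word} of $s$ is the label of the path followed by this letter, and $\vert s\vert$ is the length of this word. The {\it link} from $s$ to $s'$ is the element of ${\mathcal E}$ which leads from the end of $s$ to the start of $s'$ and is labeled by the additional letter of $s$.

\begin{lmm}\label{segments}
There is a constant $K\geq 1$ such that for every fixed $m\geq 1$ there is a $\zeta\in(0,1)$ with the following property. For every rich $B$, there are a probability measure $M$ on segments and a random pair $(s,s')$ of segments such that:
\begin{itemize}
\item[(i)] the laws of $s$ and $s'$ are at most $2M$, and their total variation distance is at most $1/m$;
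\item[(ii)] the link from $s$ to $s'$ is an edge of $G$, and it equals any given edge with probability at most $K/n$;
\item[(iii)] under $M$, the start and the end each equal any given vertex with probability at most $K/n$;
\item[(iv)] $M(s)\leq n^{-1-\zeta}\theta^{-\vert s\vert}$ for every segment $s$.
\end{itemize}
\end{lmm}
\pf Let $\epsilon_1=\epsilon/3$. If $\vert S\vert\leq\epsilon_1n$, then more than $\epsilon_1n$ vertices are each the start of more than $\theta_1^T$ walks of length $T$ in $G$ avoiding $S$. Otherwise, adding these vertices to $S$ would give $\Phi(G)\leq 2\epsilon_1n$.

Consider the laws of random walks $x_0,e_1,x_1,\ldots,e_T,x_T$ in $G$ all of whose atoms are at most $(\epsilon_1n\theta_1^T)^{-1}$. They form a compact convex set. For every probability vector $w$ on $[n]$, one of these laws avoids the set $\{x:w(x)>1/(\epsilon_1n)\}$. By the minimax theorem, one of them therefore satisfies
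\begin{equation}\label{occ}
\sum_{t=0}^{T}\P(x_t=x)\leq\frac{T+1}{\epsilon_1n}\qquad\text{for all $x$.}
\end{equation}
Replace this law by the time-inhomogeneous Markov chain in which each $e_t$ has the same law as before. This preserves (\ref{occ}) and does not decrease the entropy, which is thus at least $\log(\epsilon_1n\theta_1^T)$.

Let $c_t$ be minus the logarithm of the transition probability used in step $t$, and let $S_t=\sum_{i\leq t}(c_i-\log\theta)$. With $b=\frac13\log(\theta_1/\theta)$, the entropy bound gives $\E S_T\geq 2bT$. Since the degrees are at most $D$, we have $\P(c_t>y)\leq De^{-y}$ and hence $\E S_T^2={\mathcal O}(T^2)$. By the Cauchy--Schwarz inequality, the event
\[
S_T\geq bT\quad\text{and}\quad\max_tc_t\leq\sqrt{T}
\]
has probability at least some constant $c_0>0$. We condition on this event.

Let $\Delta=bT/(m+2)$, and let $U$ be independent of the walk and uniform on $(0,\Delta)$. For $0\leq j\leq m+1$, let $\tau_j$ be the first $t$ with $S_t\geq U+j\Delta$. These times are strictly increasing. For $1\leq j\leq m+1$, let $s_j$ be the part of the walk from $x_{\tau_{j-1}}$ to $x_{\tau_j-1}$, together with the label of $e_{\tau_j}$. Let $M$ be the law of $s_j$ for $j$ uniform in $[m+1]$, and let $(s,s')=(s_j,s_{j+1})$ for $j$ uniform in $[m]$. Then (i) holds, and the link from $s_j$ to $s_{j+1}$ is $e_{\tau_j}$.

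Given the walk, $t$ is one of the $\tau_j$ with probability at most $c_t/\Delta$. By (\ref{occ}) and $y\log(1/y)\leq 1$, the expected number of $j$ for which $e_{\tau_j}$ equals a given edge is at most
\[
\frac{T+1}{c_0\epsilon_1n\Delta}\leq\frac{2(m+2)}{bc_0\epsilon_1n}.
\]
Dividing by $m$ and using the degree bound gives (ii) and (iii), with $K$ independent of $m$.

Finally, $S_{\tau_j-1}-S_{\tau_{j-1}}\geq\Delta-2\sqrt{T}$. Summing over the starting time of a segment and using (\ref{occ}) again,
\[
M(s)\leq\frac{T+1}{c_0\epsilon_1n}\,\theta^{1-\vert s\vert}e^{-\Delta+2\sqrt{T}}.
\]
This gives (iv) for any $\zeta\in(0,1)$ with $\zeta<b\delta/(m+2)$.\qed

We now fix the remaining constants:
\[
K_1=60kKe^{\beta},\quad z_0=\frac{1}{4K_1^2},\quad z_1=\left(\frac{z_0}{4K_1}\right)^2,\quad R=\lceil z_1^{-1/2}\rceil,\quad\kappa=\frac{z_1}{32R^2},\quad m=\lceil 5/z_0\rceil.
\]
Consider an $R$-tuple of edges $(x_i,a_i,y_i)$ of $B$ whose $2R$ endpoints are distinct. We call it {\it $z$-rigid} if there are at most $(11R\sqrt{z})^R$ permutations $\sigma$ for which replacing these edges by the edges $(x_i,a_i,y_{\sigma(i)})$ gives a free graph.

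\begin{lmm}\label{rigid}
Under $\mu$, the expected number of $z$-rigid tuples is at most $(30ke^{\beta}\sqrt{z}\,n)^R$.
\end{lmm}
\pf Fix the graph $B'$ which remains when the tuple is removed. There are at most $(kn^2)^R$ tuples, and they fall into orbits of size $R!$ under permutation of the heads. An orbit which contains a $z$-rigid tuple has at most $(11R\sqrt{z})^R$ members which extend $B'$ to a free graph. Summing (\ref{dom}) over $B'$ bounds the expectation by $(ke^{\beta}n)^R(11R\sqrt{z})^R/R!$. The claim follows from $R!\geq(R/e)^R$.\qed

Call $B$ {\it typical} if, for both $z=z_0$ and $z=z_1$, the number of $z$-rigid tuples is at most $100$ times this bound. This event has probability at least $0.98$.

Let ${\mathcal C}(B)$ be the set of all $e\in{\mathcal E}$ for which $B\cup\{e\}$ is free. Write $s\rightarrow s'$ if the link from $s$ to $s'$ belongs to ${\mathcal C}(B)$. The next lemma shows that this relation has many cycles. The peeling and sampling steps in its proof are as in the acyclicity test of Bender and Ron~\cite{BeRo}.

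\begin{lmm}\label{cycles}
Let $B$ be rich and typical. Then there is an integer $J$ with $2/\zeta+1\leq J={\mathcal O}(1)$ such that $J$ independent segments with law $M$ satisfy $s_1\rightarrow s_2\rightarrow\cdots\rightarrow s_J\rightarrow s_1$ with probability $\Omega(1)$.
\end{lmm}
\pf We first show that there is a non-empty set ${\mathcal Z}$ of segments such that
\begin{equation}\label{core}
M\{s'\in{\mathcal Z}:s\rightarrow s'\}>\kappa\qquad\text{for all $s\in{\mathcal Z}$.}
\end{equation}
Assume that there is none. Removing segments one at a time, we can then order them so that, for every $s$, the segments $s'$ which satisfy $s\rightarrow s'$ and do not precede $s$ have measure at most $\kappa$. Let $\psi(s)$ be the measure of the segments preceding $s$. As the atoms of $M$ tend to zero, $\psi$ lies in a given interval of length $y$ with $M$-probability at most $y+o(1)$.

For the random pair of Lemma~\ref{segments}, let $A_z$ be the event $\psi(s')\geq\psi(s)-z$. We claim that
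\begin{equation}\label{Az}
P:=\P(A_z)\leq K_1\sqrt{z},\qquad(z\in\{z_0,z_1\}).
\end{equation}
We may assume that $P\geq\sqrt{z}$. Take $R$ independent copies $(s_i,s_i')$ of the pair, each conditioned on $A_z$. Let $g_{ij}$ be the link from $s_i$ to $s_j'$, and let $f_i=g_{ii}$, which is an edge of $G$. For every $e\notin{\mathcal C}(B)$, fix a power cycle $W(e)$ in $B\cup\{e\}$. With probability at least $1/2$, all of the following hold.
\begin{itemize}
\item[(a)] If $i\neq j$ and $s_i\rightarrow s_j'$, then $s_j'$ precedes $s_i$. This fails with probability at most $4R^2\kappa/P^2\leq 1/8$.
\item[(b)] At most $10R^2\sqrt{z}$ pairs $i<j$ satisfy $\vert\psi(s_i)-\psi(s_j)\vert\leq z$. Each pair does so with probability at most $5z/P\leq 5\sqrt{z}$, so this fails with probability at most $1/4$.
\item[(c)] The endpoints of $f_1,\ldots,f_R$ are distinct, and no cycle $W(g_{ij})$ contains an edge $f_l$ with $l\notin\{i,j\}$. By independence and Lemma~\ref{segments}(ii), this fails with probability ${\mathcal O}(L/n)$.
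\end{itemize}

In this case, $(f_1,\ldots,f_R)$ is $z$-rigid. To see this, let $\sigma$ be a permutation which gives a free graph, and let $j=\sigma(i)\neq i$. Suppose that $g_{ij}\notin{\mathcal C}(B)$. The cycle $W(g_{ij})$ contains $g_{ij}$ and has no repeated vertex, so it contains neither $f_i$ nor $f_j$. By (c), it then lies in the new graph, which is impossible. Hence $s_i\rightarrow s_j'$, and (a) gives
\[
\psi(s_{\sigma(i)})\leq\psi(s_j')+z\leq\psi(s_i)+z.
\]
Now renumber the copies so that $\psi(s_1)\leq\cdots\leq\psi(s_R)$, and let $d_i$ be the number of $j>i$ with $\psi(s_j)\leq\psi(s_i)+z$. Then $\sigma(i)\leq i+d_i$ for all $i$, and $i+d_i$ is non-decreasing. By (b), the number of such $\sigma$ is
\[
\prod_{i=1}^R(1+d_i)\leq(1+10R\sqrt{z})^R\leq(11R\sqrt{z})^R,
\]
as required.

Each tuple is drawn with probability at most $(K/(Pn))^R$. So, $B$ has at least $\frac12(Pn/K)^R$ tuples which are $z$-rigid. Since $B$ is typical and $200^{1/R}\leq 2$, this proves (\ref{Az}). It follows that
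\[
\E\big(\psi(s)-\psi(s')\big)\geq z_0\big(1-\P(A_{z_0})\big)-\P(A_{z_1})\geq\frac{z_0}{4}>\frac1m,
\]
which contradicts Lemma~\ref{segments}(i). Thus, a set with (\ref{core}) exists.

Finally, let $J_0=\lceil 2/\zeta\rceil+1$. Sample $J_0$ groups of $N$ independent segments each, and arrange the groups in a circle. If the constant $N$ is large, then with probability at least $1/2$ some sample lies in ${\mathcal Z}$, and every sample in ${\mathcal Z}$ has an arrow to a sample in ${\mathcal Z}$ from the next group. The samples then contain a cycle whose length is a multiple of $J_0$. There are ${\mathcal O}(1)$ possible positions for this cycle, so one of them has probability $\Omega(1)$.\qed

Next, we pass from cycles to power cycles. This is the only step in which the value of $\theta$ matters.

\begin{lmm}\label{spread}
Let $B$ be rich and typical. Then there is a random power cycle which consists of $pJ$ paths of $G$ and $pJ$ links $g_1,\ldots,g_{pJ}\in{\mathcal C}(B)$ such that, for every $I\subseteq[pJ]$ and all $e_l\in{\mathcal E}$,
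\[
\P(g_l=e_l\text{ for all }l\in I)=\begin{cases}{\mathcal O}(n^{-2}),&\text{if }\vert I\vert=1;\\ {\mathcal O}(n^{-1-\vert I\vert-\zeta/2}),&\text{if }\vert I\vert\geq 2.\end{cases}
\]
\end{lmm}
\pf Let $M(v)$ be the measure of the segments with word $v$. Call $v$ {\it common} if $M(v)\geq k^{-\vert v\vert}T^{-2}$. The other words have total measure at most $1/T$.

We sample $J$ independent {\it layers}. Layer $j$ consists of a word $v_j$, chosen with probability $M(v_j)$, and of $p$ segments $s_{j,1},\ldots,s_{j,p}$, chosen independently from $M$ conditioned on having the word $v_j$. Each single segment has law $M$.

Let $d$ be the conditional probability, given the words, that $s_{1,1}\rightarrow\cdots\rightarrow s_{J,1}\rightarrow s_{1,1}$ and all words are common. By Lemma~\ref{cycles}, $\E d=\Omega(1)$. We apply Jensen's inequality to one layer after the other, as in Erd\H{o}s's bound for complete multipartite hypergraphs~\cite{Er}. It shows that, with probability at least $\E(d^{p^J})=\Omega(1)$, all words are common and every choice of one segment from each layer forms such a cycle.

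Given a common word, the start or the end of a segment equals a given vertex with probability at most
\begin{equation}\label{half}
Kk^TT^2/n\leq n^{-7/8}.
\end{equation}
Two segments can meet only if their starts are within undirected distance $2T$ in $G$. By (\ref{delta}), the probability that all words are common and two of the segments meet is ${\mathcal O}(D^{2T}k^TT^2/n)=o(1)$.

We condition on the event above and on the segments being disjoint, which changes probabilities by at most a constant factor. Joining
\[
s_{1,1},\ldots,s_{J,1},\ s_{1,2},\ldots,s_{J,2},\ \ldots,\ s_{1,p},\ldots,s_{J,p}
\]
cyclically by their links gives a cycle of length at most $pJT\leq L$ with label $(v_1\cdots v_J)^p$. This is our power cycle.

For $\vert I\vert=1$, the bound follows from Lemma~\ref{segments}(iii) and the independence of the layers. So, let $\vert I\vert\geq 2$. Let $c$ be the number of maximal cyclic intervals of $I$, with $c=0$ if $I=[pJ]$. Prescribing the links in $I$ determines $\vert I\vert-c$ segments completely, and it determines one endpoint of each of $2c$ further segments. Within one layer, $i\geq 1$ prescribed segments with a common word $v$ have probability at most
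\[
\left(n^{-1-\zeta}\theta^{-\vert v\vert}\right)^i\left(k^{\vert v\vert}T^2\right)^{i-1}\leq T^{2p}n^{-(1+\zeta)i},
\]
because $\theta^i\geq k^{i-1}$ for $i\leq p$. Together with (\ref{half}), the probability in the lemma is at most
\[
n^{-\vert I\vert-3c/4-\zeta(\vert I\vert-c)+o(1)}.
\]
This is small enough if $c\geq 2$. It is also small enough if $c\leq 1$ and $\vert I\vert\geq J$, since $\zeta(J-1)\geq 2$. In the remaining case, $c=1$ and the $\vert I\vert+1\leq J$ segments involved lie in different layers. We may then use $K/n$ in place of (\ref{half}) and obtain $n^{-\vert I\vert-1-\zeta(\vert I\vert-1)+o(1)}$.\qed

The last ingredient says that most edges of a sparse random subset of ${\mathcal C}(B)$ can be added to $B$ simultaneously. Set $t=L^{-2}$ and $\omega=1-e^{-t/n}$.

\begin{lmm}\label{coupling}
One can define a random graph $B$ with law $\mu$, a free random graph $B^*$, and random sets $\Gamma,\Gamma'\subseteq{\mathcal E}$ on one probability space such that:
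\begin{itemize}
\item[(i)] $B$, $\Gamma$ and $\Gamma'$ are independent, $\Gamma$ contains each edge independently with probability $\omega$, and $\Gamma'$ contains each edge with probability at most $t$;
\item[(ii)] $B\setminus\Gamma'\subseteq B^*$;
\item[(iii)] the set $\Lambda=(\Gamma\cap{\mathcal C}(B))\setminus B^*$ satisfies $\E\vert\Lambda\vert=o(nt)$.
\end{itemize}
\end{lmm}
\pf We run a Markov chain $(B_{\tau})_{\tau\geq 0}$ on free graphs, started from $B_0=B$. Each $e\in{\mathcal E}$ has three independent Poisson clocks, with rates $1$, $1/n$ and $(e^{\beta}-1)/n$. When the first clock rings, $e$ is removed. When the second rings, $e$ is added if the graph stays free. When the third rings, $e$ is added if the graph stays free and $\Phi$ increases. This chain is reversible with respect to $\mu$.

Let $B^*=B_t$. Let $\Gamma'$ and $\Gamma$ be the sets of edges whose first and second clock, respectively, rings in $[0,t]$. Then (i) and (ii) hold.

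An edge $e\notin{\mathcal C}(B_0)$ can belong to ${\mathcal C}(B_{\tau})$ only if some edge of a fixed power cycle in $B_0\cup\{e\}$ has been removed. By stationarity,
\[
\P\big(e\in{\mathcal C}(B_0)\setminus{\mathcal C}(B_{\tau})\big)=\P\big(e\in{\mathcal C}(B_{\tau})\setminus{\mathcal C}(B_0)\big)\leq L\tau.
\]
If $e\in\Lambda$, then either $e\in\Gamma\cap\Gamma'$, or the second clock of $e$ rings at a time $\tau\leq t$ with $e\in{\mathcal C}(B_0)\setminus{\mathcal C}(B_{\tau-})$. Hence $\P(e\in\Lambda)\leq(1+L)t^2/n$, and summing over $e$ gives (iii).\qed

\vspace*{0.3cm}
\noindent{\it Proof of Proposition~\ref{key}.} Assume that, for infinitely many $n$, the graph $B$ is rich and typical with probability at least $0.1$. We condition on this event in Lemma~\ref{coupling}. The bound (iii) remains valid.

Given $B$, let $Q$ be the law of the cycle from Lemma~\ref{spread}, and let $F(H)$ be the set of links of a cycle $H$. Give $H$ the weight $Q(H)\omega^{-pJ}$ if $F(H)\subseteq\Gamma$, and weight zero otherwise. Let $Y$ be the total weight, and let $Y_e$ be the weight of the cycles with $e\in F(H)$. Then $\E Y=1$. Both ${\rm Var}(Y)$ and $\E\sum_eY_e^2$ are at most
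\[
\sum_{H,H'}Q(H)Q(H')\,\vert F(H)\cap F(H')\vert\,\omega^{-\vert F(H)\cap F(H')\vert}={\mathcal O}\left(\frac{1}{nt}\right).
\]
Here, we fixed $H$ and summed the bound of Lemma~\ref{spread} over the ${\mathcal O}(1)$ ways in which links of $H'$ can coincide with links of $H$. One common link contributes ${\mathcal O}(n^{-2}\omega^{-1})$, and $i\geq 2$ common links contribute ${\mathcal O}(n^{-1-\zeta/2}t^{-i})=o(1/n)$.

Thus, $Y\rightarrow 1$ in probability. The cycles with a link in $\Lambda$ have weight at most $(\vert\Lambda\vert\sum_eY_e^2)^{1/2}$, which tends to zero in probability. The cycles with an edge in $\Gamma'$ have expected weight at most $Lt=o(1)$. So, with probability tending to one, some power cycle of positive weight is contained in $B^*$. This is impossible, since $B^*$ is free.

Consequently, for $n$ large, $B$ is rich with probability at most $0.12$, and (\ref{rich}) gives $\mu(\Phi\leq\epsilon n)\geq 1/2$. Hence,
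\[
Z\leq 2e^{\beta\epsilon n}\sum_{B\subseteq{\mathcal E}}n^{-\vert B\vert}\leq 2e^{(\beta\epsilon+k)n}.
\]
Every free transition structure with $\Phi>2\epsilon n$ contributes at least $n^{-kn}e^{2\beta\epsilon n}$ to $Z$. Their number is therefore at most $2e^{(k-\beta\epsilon)n}n^{kn}\leq e^{-Cn}n^{kn}$.\qed

\section{Weights on States and the Upper Bound}\label{sec-upper}

We need two facts about $\varphi$. First, for $r>1$, the supremum in (\ref{def-phi}) is attained at the solution of $\lambda/(1-e^{-\lambda})=r$, and $\varphi'(r)=\log(1-e^{-\lambda})$. Hence, $\varphi$ is convex. Second, the number of surjections from $N'$ points to $N$ points is at most $N'!\,(e^{\lambda}-1)^N\lambda^{-N'}$ for every $\lambda>0$, and thus at most
\begin{equation}\label{surj}
e\sqrt{N'}\,N^{N'}e^{-N\varphi(N'/N)}.
\end{equation}
Also, with $H(\cdot)$ denoting entropy, we have in Definition~\ref{def-cost}
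\begin{equation}\label{KL}
D(\pi\Vert\nu^{\otimes k})=-H(\pi)-\sum_x\eta(x)\log\nu(x).
\end{equation}

In this section and the next, $\epsilon>0$ is small and $\bar{\epsilon}=\epsilon\log(1/\epsilon)$. The constant in ${\mathcal O}(\bar{\epsilon})$ depends only on $k$.

\begin{pro}\label{upper}
We have ${\rm CF}_n\leq n!^{k-1}(\gamma_k(\theta)+o(1))^n$.
\end{pro}
\pf Let ${\mathcal A}$ be the set of transition structures on $[n]$ without $p$-counter in which all states are accessible from state $1$. Then ${\rm CF}_n\leq 2^n\vert{\mathcal A}\vert/(n-1)!$.

Apply Proposition~\ref{key} with $\theta_1=\theta+\epsilon$. Apart from $e^{-Cn}n^{kn}$ exceptions, every structure in ${\mathcal A}$ has a set $S$ as in the definition of $\Phi$ with $\vert S\vert\leq 2\epsilon n$. Choose an edge outside a spanning tree rooted at state $1$, redirect it to state $1$, and add its tail to $S$. This operation is at most $kn^2$-to-one, and afterwards every state has an incoming edge. We count the resulting structures.

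Let $N_j(x)$ be the number of walks of length $j$ from $x$ which avoid $S$, and let $f(x)=\sum_{j<T}\theta_1^{-j}N_j(x)$. Then $f=0$ on $S$. For $x\notin S$, we have $1\leq f(x)\leq Tk^T$ and
\begin{equation}\label{potential}
\sum_{a\in\Sigma}f(x\cdot a)=\theta_1\left(f(x)-1+\theta_1^{-T}N_T(x)\right)\leq\theta_1f(x).
\end{equation}
Write $\langle y\rangle$ for the smallest number $(1+\epsilon)^j$ with $j\in\{0,1,2,\ldots\}$ which is at least $y$, and let $\theta_2=(1+\epsilon)\theta_1$. Consider the equations
\begin{equation}\label{fixed}
g(x)=0\quad(x\in S),\qquad g(x)=\Big\langle\theta_2^{-1}\sum_{a\in\Sigma}g(x\cdot a)\Big\rangle\quad(x\notin S).
\end{equation}
By (\ref{potential}), the function which equals $\langle f\rangle$ outside $S$ and zero on $S$ satisfies them with $\geq$ in place of $=$. The right-hand sides are monotone in $g$. So, iterating from this function gives a decreasing sequence which ends in a solution $g$. Its values lie in a fixed set of size ${\mathcal O}(\log n)$.

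Let $X=(g(x),g(x\cdot 1),\ldots,g(x\cdot k))$ for a uniformly random state $x$. This vector is $(\theta,(k+2)\epsilon)$-admissible, and there are $e^{o(n)}$ possibilities for its law.

Fix the law. There are $e^{{\mathcal O}(\bar{\epsilon})n}$ choices for $S$, and at most $e^{nH(\pi)}$ ways to assign the vectors $(g(x\cdot a))_{a\in\Sigma}$ to the states. By (\ref{fixed}), these data determine $g$. It remains to choose, for each value $v$, a surjection from the $n\eta(v)$ edges which must lead to weight $v$ onto the $n\nu(v)$ states of weight $v$. By (\ref{surj}) and (\ref{KL}), the total number of choices is at most
\[
n^{kn}\exp\big(-n\,\cost(X)+{\mathcal O}(\bar{\epsilon})n+o(n)\big).
\]
Therefore,
\[
n^{-kn}\vert{\mathcal A}\vert\leq e^{-Cn}+\exp\big(-nI_k(\theta,(k+2)\epsilon)+{\mathcal O}(\bar{\epsilon})n+o(n)\big).
\]
Since $C$ and $\epsilon$ are arbitrary, the claim follows by Stirling's formula.\qed

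\section{A Class of Minimal Automata and Proof of Theorem~\ref{main}}\label{sec-lower}

For the lower bound, we first show that it is enough to find transition structures which have the required properties up to a few edges.

\begin{Def}
A transition structure on $[n]$ is $\epsilon$-good if at most $\epsilon n$ states have no incoming edge and at most $\epsilon n$ edges can be deleted so that, in the remaining graph,
\begin{itemize}
\item[(i)] there is no undirected cycle of length at most $4\lceil\epsilon^{-2}\rceil$;
\item[(ii)] no non-empty word labels closed walks at $p$ distinct states.
\end{itemize}
\end{Def}

\begin{lmm}\label{repair}
Let $c\geq 0$. If for all large $n$ there are at least $n^{kn}e^{-cn}$ transition structures on $[n]$ which are $\epsilon$-good, then ${\rm FF}_N\geq N!^{k-1}(2e^{k-c-{\mathcal O}(\bar{\epsilon})})^N$ for all large $N$.
\end{lmm}
\pf Let $s=\lceil 6\epsilon N\rceil$, $n=N-3s$, $m=\lceil 3\epsilon n\rceil$ and $h=\lceil\epsilon^{-2}\rceil$. Take an $\epsilon$-good structure on $[n]$, and call the deleted edges {\it cut}.

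We first cut more edges, so that every walk labeled $1^h$ contains a cut edge. By (i), such a walk without cut edges has $h$ distinct edges. Cut each edge labeled $1$ with probability $\epsilon$, and then cut the first edge of every walk which was missed. On average, this adds at most $\epsilon n+(1-\epsilon)^hn\leq 2\epsilon n$ edges. So, we can achieve our goal with exactly $m$ cut edges.

Next, choose an incoming uncut edge for every state which has one. The chosen edges form disjoint cycles of length more than $4h$, together with trees. Hence, there is a set of exactly $s$ states, called {\it sources}, from which all states can be reached along uncut edges.

Now add $3s$ new states, joined by the letter $1$ into a chain
\[
t_1\rightarrow\cdots\rightarrow t_s\rightarrow b_1\rightarrow\cdots\rightarrow b_s\rightarrow c_1\rightarrow\cdots\rightarrow c_s.
\]
The state $t_1$ is initial, $c_s$ is a sink, and $c_{s-1}$ is the only new state which is final. The rest of the automaton is chosen freely, subject to the following rules.
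\begin{itemize}
\item Each letter $a\geq 2$ maps the $t_i$ bijectively to the sources, each $b_i$ to some $c_j$, and each $c_i$ with $i<s$ to some $c_j$ with $j>i$.
\item The cut edges are redirected to distinct states among $b_2,\ldots,b_s$.
\item An arbitrary set of old states is final.
\end{itemize}
This automaton is accessible. A closed walk either stays at the sink or uses only uncut old edges. So, every non-empty word fixes fewer than $p$ states besides the sink.

We check that the automaton is minimal. Distinct new states accept different subsets of $1^*$. An old state is not equivalent to any $c_i$, because it leads to some $b_j$, whereas $c_i$ leads only to states $c_l$. It is therefore not equivalent to any $b_i$ either, as we see by applying the letter $2$. Nor is it equivalent to any $t_i$, because $t_i$ leads to $b_1$, whereas an old state leads to no state equivalent to $b_1$.

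Finally, suppose that two old states $x\neq y$ are equivalent. For $a\in\{1,2\}$, the walks from $x$ and $y$ labeled $a1^h$ must leave the old states at the same step and enter the same new state. They thus use the same cut edge, and so they have met before. Let $P_a$ and $Q_a$ be these walks up to their first meeting. The last edges of $P_a$ and $Q_a$ are different, and so are the first edges of $Q_1$ and $Q_2$. Hence, $P_1Q_1^{-1}Q_2P_2^{-1}$ is a closed undirected walk without backtracking, of length at most $4h$, along uncut edges. This contradicts (i).

For each good structure, we obtain at least $2^nm!\,(s-1)!^{3(k-1)}$ automata. Each automaton comes from at most $n^m$ structures, and each language comes from at most $n!$ of these automata. Thus,
\[
{\rm FF}_N\geq n^{kn}e^{-cn}\,\frac{2^nm!\,(s-1)!^{3(k-1)}}{n^m\,n!},
\]
and Stirling's formula gives the claim.\qed

We now construct good structures from a $(\theta,\epsilon)$-admissible vector $X$ of finite cost. Finite cost means that $\eta\geq\nu$ and that $\eta$ and $\nu$ have the same support. We cannot simply assign values of $X_0$ to the states, because one structure might arise from exponentially many assignments. Instead, we use marked neighborhoods of bounded depth as types, an idea also used by Bordenave and Caputo~\cite{BoCa}.

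Consider the infinite $k$-ary tree $\Sigma^*$. Give the root a value distributed as $X_0$. Recursively and independently, give the children of a vertex of value $x$ values distributed as $(X_1,\ldots,X_k)$ given $X_0=x$. Mark all vertices of value zero, and mark every other vertex independently with probability $2\epsilon$. Let $N_j$ be the number of vertices at depth $j$ whose path from the root, including both ends, contains no mark.

By admissibility, the expected sum of the values of these vertices is at most $((\theta+\epsilon)(1-2\epsilon))^j\,\E X_0$. Fix $\theta_1>1$ with $(\theta+\epsilon)(1-2\epsilon)<\theta_1<\theta$. Since the positive values are bounded away from zero, we can fix $d\geq 1$ with
\begin{equation}\label{depth}
\P(N_d>\theta_1^d)\leq\epsilon.
\end{equation}

Let $Y_0$ be the pattern of marks at depths less than $d$, and let $Y_a$ be the same pattern for the subtree at child $a$. There is one Markov kernel which produces $Y_0$ from $X_0$, and which also produces $Y_1,\ldots,Y_k$ independently from $X_1,\ldots,X_k$. By the data processing inequality and the convexity of $\varphi$, the vector $Y=(Y_0,\ldots,Y_k)$ satisfies
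\[
\cost(Y)\leq\cost(X).
\]

A {\it typed structure} is obtained in two steps. First, assign a vector $(y_0(x),\ldots,y_k(x))$ from the support of $Y$ to each $x\in[n]$, where each vector is used a prescribed number of times, equal to $n$ times its probability up to ${\mathcal O}(1)$. Let
\[
V_y=\{x:y_0(x)=y\}\qquad\text{and}\qquad E_y=\{(x,a):y_a(x)=y\}.
\]
Then $\vert E_y\vert\geq\vert V_y\vert-{\mathcal O}(1)$. Second, define the transitions by choosing for each $y$ a map $E_y\rightarrow V_y$ whose image is as large as possible. All but ${\mathcal O}(1)$ states then have an incoming edge.

The first step can be done in $e^{nH(Y)+o(n)}$ ways, and $H(Y)\geq H(Y_1,\ldots,Y_k)$. By (\ref{KL}) and the asymptotics for surjections stated after (\ref{def-phi}), the number of typed structures is at least
\begin{equation}\label{typed}
n^{kn}\exp\big(-n\,\cost(X)+o(n)\big).
\end{equation}

Call a state $x$ {\it marked} if the root of $y_0(x)$ is marked. By induction on the length, a word $w$ of length less than $d$ is marked in $y_0(x)$ if and only if the state $x\cdot w$ is marked. So, the transition structure and the set of marked states determine the assignment. There are at most $3\epsilon n+{\mathcal O}(1)$ marked states. Hence, each transition structure is counted at most $e^{{\mathcal O}(\bar{\epsilon})n}$ times in (\ref{typed}).

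The vector assigned to a state determines $N_0,\ldots,N_d$. Call the state {\it tame} if it is unmarked and $N_d\leq\theta_1^d$. By (\ref{depth}), at most $4\epsilon n+{\mathcal O}(1)$ states are not tame. With $f(y)=\sum_{j<d}\theta_1^{-j}N_j(y)$, the computation in (\ref{potential}) shows that
\begin{equation}\label{tame}
f(y_0(x))\geq 1\quad\text{and}\quad\sum_{a\in\Sigma}f(y_a(x))\leq\theta_1f(y_0(x))\qquad\text{for all tame $x$.}
\end{equation}

A {\it relabeling} permutes the labels of the $k$ outgoing edges at every state. The following lemma is a first moment computation, which we give in the Appendix.

\begin{lmm}\label{first-moment}
Fix the assignment, and choose the transitions and a relabeling uniformly at random. If the constant $g$ is large enough, then for $n$ large the following holds with probability at least $3/4$. Only $o(n)$ edges lie on undirected cycles of length at most $g$, and after their deletion no non-empty word labels closed walks at $p$ distinct states which use only tame states.
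\end{lmm}

\begin{pro}\label{lower}
We have ${\rm FF}_n\geq n!^{k-1}(\gamma_k(\theta)+o(1))^n$.
\end{pro}
\pf Take $g\geq 4\lceil\epsilon^{-2}\rceil$ in Lemma~\ref{first-moment}. If the event in that lemma occurs, then the relabeled structure is $5k\epsilon$-good: delete the edges on short cycles and the edges leaving states which are not tame. So, for at least half of the typed structures, at least half of the orbit under relabelings is $5k\epsilon$-good. By (\ref{typed}) and the bound on multiplicities, the union of these orbits contains at least
\[
n^{kn}\exp\big(-n\,\cost(X)-{\mathcal O}(\bar{\epsilon})n\big)
\]
structures which are $5k\epsilon$-good. Now apply Lemma~\ref{repair}, take the infimum over $X$, and let $\epsilon\rightarrow 0$.\qed

\vspace*{0.3cm}
\noindent{\it Proof of Theorem~\ref{main}.} As noted in the introduction, the number in question lies between ${\rm FF}_n$ and ${\rm CF}_n$. The result thus follows from Proposition~\ref{upper} and Proposition~\ref{lower}.\qed

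\section{Proofs of Corollary~\ref{cor-bounds} and Corollary~\ref{cor-logic}}\label{sec-cor}

The next two propositions hold for every $\theta$ with $1<\theta<k$. Together, they give Corollary~\ref{cor-bounds}.

\begin{pro}
We have $I_k(\theta)\geq\varphi(k)+k/\theta-1-\log(k/\theta)$. In particular, $\gamma_2(\sqrt{2})<11.6$.
\end{pro}
\pf Let $X$ be $(\theta,\epsilon)$-admissible with finite cost. By Jensen's inequality, the second term of $\cost(X)$ is at least $\varphi(k)$.

For the first term, let $\theta'=\theta+\epsilon$ and $m=k/\theta'$, where $\epsilon$ is so small that $m>1$. Let $F(\lambda)=\E e^{-\lambda X_0}$ and $W=(X_1+\cdots+X_k)/\theta'$. By Jensen's inequality,
\[
\E_{\pi}e^{-\lambda W}\geq F(\lambda)-\epsilon\qquad\text{and}\qquad\E_{\nu^{\otimes k}}e^{-\lambda W}=F(\lambda/\theta')^k\leq F(\lambda)^m.
\]
Let $\xi$ be an independent standard exponential variable, and let $U=F(\xi/W)$, where $F(\infty)=\nu(0)$. Since $F$ is strictly decreasing, $\P(U<F(\lambda))=\E e^{-\lambda W}$. So, for $0<u<1$, the probability of $U<u$ is at least $u-\epsilon$ under $\pi$ and at most $u^m$ under $\nu^{\otimes k}$.

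Fix $u_0\in(0,1)$ and let $h(u)=-(m-1)\log\max(u,u_0)$, which is non-increasing. The variational formula for relative entropy gives
\[
D(\pi\Vert\nu^{\otimes k})\geq\E_{\pi}h(U)-\log\E_{\nu^{\otimes k}}e^{h(U)}\geq\int_0^1h(u)\,{\rm d}u-\epsilon h(0)-\log m.
\]
Letting first $\epsilon\rightarrow 0$ and then $u_0\rightarrow 0$ proves the bound. For $k=2$ and $\theta=\sqrt{2}$, it gives $\gamma_2(\sqrt{2})\leq 11.54\cdots$.\qed

\begin{pro}
We have $\gamma_k(\theta)>2k^k/(k-1)^{k-1}$. Moreover, $\gamma_2(\sqrt{2})>8.3$.
\end{pro}
\pf The cost extends to general random vectors, with the sum replaced by an integral. It does not increase when one function is applied to all coordinates.

For $0<z<1$, let $w(z)=1-z^{k-1}$ and $\lambda(z)=-(k-1)\log z$, and let $c=k/(k-1)$. Let $Z_0$ have density $cw$. Set one uniformly chosen coordinate among $Z_1,\ldots,Z_k$ equal to $Z_0$, and let the others be independent and uniform on $(0,Z_0)$. Then $\pi$ has density $(c/k)w(z)e^{\lambda(z)}$ at points with maximum $z$, and $\eta$ has density $c\lambda$. For $r=\lambda/w=\lambda/(1-e^{-\lambda})$, we have $\varphi(r)=r-\lambda+(r-1)\log w$. By (\ref{KL}),
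\begin{equation}\label{cont}
\cost(Z)=\int_0^1\left(cw\log\frac{c}{k}+c\lambda(1-\log c)\right){\rm d}z=k-\log\frac{k^k}{(k-1)^{k-1}}.
\end{equation}

Call an interval $(u,v]$ {\it short} if, given that $Z_0$ lies in it, the expected number of $Z_1,\ldots,Z_k$ in it is less than $\theta$. This expectation is at most $1+(k-1)(1-u/v)$. Fix a short interval $(y,1]$, and let $Z'$ be obtained from $Z$ by collapsing this interval to a point. Since ${\rm d}\pi/{\rm d}\nu^{\otimes k}$ is not constant on $(y,1]^k$, we have $\cost(Z')<\cost(Z)$.

Given $\epsilon$, divide $(0,1]$ into consecutive intervals $A_0,\ldots,A_l$ such that $\P(Z_0\in A_0)\leq\epsilon$, the other intervals are short, and $A_l=(y,1]$. Map $A_0$ to zero and $A_j$ to $(k/\epsilon)^j$ for $j\geq 1$. The image of $Z$ is $(\theta,\epsilon)$-admissible, and its cost is at most $\cost(Z')$. Thus, $I_k(\theta)\leq\cost(Z')<\cost(Z)$, which is the first claim.

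For $k=2$, take $y=0.28$ and set
\[
a=\nu((y,1])=(1-y)^2,\qquad b=\eta((y,1])=2(1-y+y\log y),\qquad g=y-1-\log y.
\]
The interval $(y,1]$ is short because $b/a=1.4026\cdots<\sqrt{2}$. Its contribution to (\ref{cont}) is $b(1-\log 2)>0.223$. After the collapse to a point $*$, the law $\pi$ has mass $b-a$ at $(*,*)$, and density $g$ at $(u,*)$ and $(*,u)$ for $u<y$. So, this contribution is replaced by
\[
2yg\log g+(b-a)\log(b-a)-b\log a+a\varphi(b/a)<0.183,
\]
where $\varphi(b/a)=0.4142\cdots$. Hence, $\gamma_2(\sqrt{2})\geq 8e^{0.04}>8.3$.\qed

\vspace*{0.3cm}
\noindent{\it Proof of Corollary~\ref{cor-logic}.} By \cite{StThTh}, a regular language is definable in this logic if and only if every group in the transition monoid of its minimal automaton is solvable and has order dividing a power of $q$. A $p$-counter gives a group of order divisible by $p$. So, there are at most ${\rm CF}_n$ such languages of size $n$.

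Conversely, take a language counted by ${\rm FF}_n$ and a non-trivial group in its transition monoid. The identity of this group is induced by a non-empty word, and the group acts faithfully on the states fixed by this word. As it fixes the sink, it embeds into the symmetric group on $p-1\leq 4$ points. Thus, it is solvable and all primes dividing its order divide $q$. The result now follows from Proposition~\ref{upper} and Proposition~\ref{lower}.\qed

\section{Conclusion}\label{sec-con}

We have shown that the number of star-free languages of size $n$, divided by $n!^{k-1}$, has an exponential growth constant for every $k\geq 2$. We have identified this constant by a minimization problem and separated it from the constants for finite and for regular languages. The same function $\gamma_k$ gives the answer for every class defined by forbidding counters for a set of primes. Three questions remain.

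The first is to evaluate $\gamma_k(\sqrt{k})$. Our bounds for $k=2$ come from one trial vector and one test function, and we expect neither to be sharp. Is there a simpler description of the constant, for instance by an integral equation?

The second concerns the subexponential factor. For finite languages over two letters, it contains a stretched exponential of the form $e^{-cn^{1/3}}$; see \cite{EPFaWa}. Our method loses a factor $e^{o(n)}$ and so cannot decide whether ${\rm SF}_n$ contains such a term.

The third is the case $30\mid q$ in Corollary~\ref{cor-logic}, and more generally the class of all languages whose transition monoid contains only solvable groups. Proposition~\ref{lower} with $p=5$ gives the lower bound $\gamma_k(k^{4/5})$ for its growth constant, and we conjecture that this is the true value. A proof would require a version of Proposition~\ref{key} which produces two words generating a non-solvable group on the same five states.

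\section*{Appendix}

Here, we prove Lemma~\ref{first-moment}. Constants denoted by $C$ may depend on $Y$, $k$ and $p$, but not on $g$ or $n$.

Prescribe the heads of some edges in one set $E_y$. Such a prescription has at most as many completions as an injective prescription on the same edges, and all injective prescriptions are equally likely. Hence, any prescription of at most $n^{1/3}$ transitions $(x,a)$ has probability at most
\begin{equation}\label{indep}
2\prod_{(x,a)}\vert V_{y_a(x)}\vert^{-1}.
\end{equation}
Each set $V_y$ has size $\Omega(n)$. So, the expected number of undirected cycles of length at most $g$ is bounded, and with probability $1-o(1)$ at most $\sqrt{n}$ edges lie on such cycles. Also, by (\ref{tame}), the sum of the products in (\ref{indep}) over all possible paths of length $\ell$ through tame states with a given start is at most $C\theta_1^{\ell}$.

Now suppose that, after the relabeling, a non-empty word $u$ labels closed walks at $p$ distinct states, and that these walks use only tame states and no edge on a short cycle. Run the $p$ walks simultaneously. Their positions are distinct at all times, since walks which meet would end at the same state. Fix $K$ with $(\theta_1/\theta)^{K/2}\leq e^{-p-1}$. Stop as soon as at least $K\log n$ distinct edges have been used, or else at the end of $u$.

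Let $H$ be the graph traced so far, with $E$ edges and $V$ vertices, and let $r=E-V+p$. The edges which lead to a vertex not visited before form a spanning forest of $H$, rooted at the $p$ starting states. There are exactly $r$ other edges. All but at most $p$ vertices of $H$ have an outgoing edge. Therefore, the forest has at most $r+p$ leaves, at least $E-r$ vertices have an outgoing edge, and at most $r$ vertices have more than one.

\vspace*{0.2cm}
{\it The number of graphs.} We can build $H$ by choosing the roots, attaching at most $r+p$ paths one after the other, and adding $r$ edges between existing vertices. By (\ref{indep}) and the bound for paths, the expected number of such subgraphs with given $E\leq K\log n+p$ and given $r$ is at most
\begin{equation}\label{shapes}
n^{p-r}(CE)^{4(r+p)}\theta_1^E.
\end{equation}
As $\theta_1^E=n^{{\mathcal O}(1)}$, there is a constant $r_0$, independent of $g$, such that with probability $1-o(1)$ none of them has $r>r_0$.

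\vspace*{0.2cm}
{\it The probability of the labels.} Fix $H$ with $r\leq r_0$. Call a step {\it fresh} if at least one of its $p$ edges is used for the first time. If a fresh step is followed by a step which is not fresh, then its new edges lead to vertices visited before. So, the fresh steps form at most $r+1$ time intervals, whose total length is at most $E$.

The motion during one interval is determined by its length, the $p$ starting vertices, and the choices made at the at most $r$ branching vertices of $H$. Each walk visits a given vertex at most once in any $g$ consecutive steps. Thus, the number of possible motions during the fresh steps is at most
\[
(CE)^{(p+1)(r_0+1)}k^{pr_0(E/g+r_0+1)}.
\]

Fix such a motion. The $p$ edges used in one step are distinct and must receive the same label, and every edge of $H$ occurs in a fresh step. These constraints divide the edges into classes of size at least $p$, so at most $k^{E/p}$ labelings of $H$ satisfy them. Each labeling has probability at most $k^{-(E-r)}$ under the random relabeling. Altogether, the motion is consistent with the labels with probability at most $k^{r_0}\theta^{-E}$.

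\vspace*{0.2cm}
{\it Summation.} Choose $g$ so large that $k^{pr_0/g}\leq(\theta/\theta_1)^{1/2}$. Together with (\ref{shapes}), each pair $(E,r)$ with $r\leq r_0$ then contributes at most
\[
n^{p-r}(CE)^{C}(\theta_1/\theta)^{E/2}
\]
to the probability of failure. If $E\geq K\log n$, this is $o(1)$ by the choice of $K$, and there are ${\mathcal O}(1)$ such pairs. Otherwise, we stopped at the end of $u$, so that $H$ is a union of closed walks. Then every vertex has an incoming edge, which gives $r\geq p$, and $H$ contains a cycle, which gives $E>g$. The total contribution of these pairs is at most
\[
(r_0+1)\sum_{E>g}(CE)^C(\theta_1/\theta)^{E/2},
\]
which is less than $1/5$ for $g$ large. This completes the proof.\qed

\end{document}
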